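\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[compress]{cite}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\nab}{\mathring{\nabla}}

\title{Gravitational field equations from the thermodynamics of the light cones of a single observer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty and Padmanabhan showed that the three projections of the gravitational momentum on a null surface turn Einstein's equations into a heating law, a Navier-Stokes equation and a first law. Existing derivations in the opposite direction require every null direction, or every observer, at each event. We show that much less is needed, in any metric theory of gravity with a Bianchi identity and conserved matter. (a) In four dimensions, the three laws on a \textit{single} double null foliation by convex spheres imply all ten field equations, including the two which propagate gravitational waves. Convexity holds wherever the dissipation term of either family of null surfaces is negative. Errors in the laws bound the error in the field equations. (b) On the light cones of \textit{one observer}, six scalar laws are enough. The convexity condition is automatically satisfied near any worldline. (c) These numbers are optimal: five laws, or one null foliation, never suffice. In $d\geq5$ dimensions two foliations never suffice, and we find the least number to within one. (d) If the total heat density has a fixed sign, one observer is enough in every dimension, hence in all Lanczos-Lovelock models, and only the integrated heating law and the integrated first law are required.
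\end{abstract}

\tableofcontents

\section{Introduction}

The balance laws of a fluid do not determine its motion. They have to be supplemented by a constitutive relation for the stress. The thermodynamic description of gravity appears to have a similar gap. Some components of the field equations become balance laws when they are projected on a null surface. The components transverse to the surface, which govern gravitational waves, are not among them. The usual remedy is to demand the balance laws for all null surfaces at once, so that a direction which is transverse to one surface is probed by another.

The following earlier results set the stage for our work.
\begin{enumerate}
\item Chakraborty and Padmanabhan \cite{CP} showed that the gravitational momentum \cite{PadMom} has three projections on an arbitrary null surface, each with a thermodynamic meaning in general relativity.
\begin{itemize}
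\item One describes the heating of the surface and is equivalent to the Raychaudhuri equation.
\item One is the Navier-Stokes equation of Refs.~\cite{Damour,PadNS}.
\item One integrates to the first law $T\delta S=\delta E+P\delta V$ of Ref.~\cite{CPP}.
\end{itemize}
The first two are now understood as the conservation of a Carrollian stress tensor \cite{DM,CFSS,CFL}. In four dimensions the three projections account for four of the ten field equations.

\item The full field equations have been obtained from the Clausius relation on all local Rindler horizons \cite{Jac95}, from extremising the heat density of all null surfaces \cite{PP,CP}, and from conservation of the total momentum for all observers \cite{PadMom,CP}. Later derivations use all small balls \cite{Jac16}, all stretched light cones \cite{PS}, or all small null bundles \cite{Tung}. Each of them ends with a step of linear algebra at a point, and so amounts to postulating nine or ten independent equations at every event.

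\item The Bianchi identity reduces the field equations to six, together with conditions on a worldtube or at a vertex \cite{Bondi,Sachs,BDIM}. A hierarchy of this type has recently been used in the thermodynamics of light cones \cite{Barbosa}. The six equations of Bondi and Sachs, however, include the two wave equations.
\end{enumerate}

We shall prove that in four dimensions the wave equations \textit{follow} from the three projections of Ref.~\cite{CP}, imposed on only two one-parameter families of null surfaces. The mechanism is simple. When the laws hold on both families, the part of the field equations which is left over behaves as the stress in an unloaded membrane, stretched over each sphere in which the two families meet. A closed convex membrane cannot carry such a stress. No symmetry, genericity, energy condition or initial condition is needed.

Parts of the argument have precedents. R\'acz \cite[Lemma 3.2]{Racz} observed that, if the constraints hold on all leaves of a non-null foliation, the remaining equations satisfy a trace condition and a divergence condition. Our Eq.~(\ref{membrane}) is the codimension-two version of this observation. In spherical symmetry, and for linear perturbations about it, it is known that the angular equations follow from the others \cite{GS,MP}. The absence of stress in a convex membrane is a classical fact, closely related to the infinitesimal rigidity theorem of Liebmann, Blaschke and Weyl \cite{Vekua,Izm}. To our knowledge, the resulting nonlinear equivalence between the thermodynamic laws and the field equations has not been obtained before.

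Section \ref{sec:laws} recalls the three laws, and Section \ref{sec:fol} describes the foliations on which they will be imposed. The main results are derived in Section \ref{sec:main} and shown to be optimal in Section \ref{sec:sharp}. Section \ref{sec:LL} treats a single observer in higher dimensions, and Section \ref{sec:concl} summarises. Technical steps are proved in two appendices.

We use the signature $(-,+,\ldots,+)$ and units with $c=\hbar=16\pi G=1$. The spacetime has dimension $d\geq4$ and all fields are smooth. Indices $a,b,\ldots$ refer to spacetime and $A,B,\ldots$ to the spacelike sections. We write $\cS(X,Y)$ for $\cS_{ab}X^aY^b$.

\section{The Gravitational Momentum and its Three Projections}\label{sec:laws}

\subsection{Balance of momentum}

Consider a Lanczos-Lovelock model with Lagrangian $L$, entropy tensor $P^{ab}_{cd}=\partial L/\partial R^{cd}_{ab}$ and field equations $2E_{ab}=T_{ab}$, where $E^a_b=P^{ai}_{jk}R^{jk}_{bi}-\frac12\delta^a_bL$. Any cosmological constant is included in $L$, so that $E_{ab}=G_{ab}+\Lambda g_{ab}$ in general relativity. The Noether current, gravitational momentum and matter momentum of a vector field $\xi^a$ are
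\begin{equation}
J^a=2P^{ab}_{cd}\nabla_b\nabla^c\xi^d,\qquad
P^a=-L\xi^a-2P_p{}^{qra}\pounds_\xi\Gamma^p_{qr},\qquad
\mathcal{M}^a=-T^a_b\xi^b .
\end{equation}
They satisfy the off-shell identity \cite{CP}
\begin{equation}\label{balance}
P^a+\mathcal{M}^a+J^a=\cS^a_b\,\xi^b,\qquad \cS_{ab}\equiv2E_{ab}-T_{ab}.
\end{equation}
We do not assume the field equations $\cS_{ab}=0$. As in Refs.~\cite{Jac95,PP,CP}, we do assume $\nabla_aT^{ab}=0$. The Bianchi identity then gives
\begin{equation}\label{bianchi}
\nabla_a\cS^{ab}=0 .
\end{equation}
The proofs below use only Eq.~(\ref{bianchi}) and the symmetry of $\cS_{ab}$. They therefore apply to any other metric theory in which $E_{ab}$ is symmetric and conserved.

\subsection{The three laws}

Take a null surface with generator $\ell^a$, and a family of cuts with metric $q_{AB}$, covariant derivative $D_A$ and tangent vectors $e_A$. Let $k^a$ be the null normal of the cuts with $\ell\cdot k=-1$. The time development vector $\xi^a$ of Ref.~\cite{CP} equals $\ell^a$ on the surface. The three laws say that the three projections of Eq.~(\ref{balance}) vanish:
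\begin{align}
\text{heating law:}&\qquad \cS(\ell,\ell)=0,\label{H}\\
\text{Navier-Stokes equation:}&\qquad \cS(\ell,e_A)=0,\label{NS}\\
\text{first law:}&\qquad \cS(\ell,k)=0.\label{F}
\end{align}
Together they are equivalent to $\cS^{ab}\ell_b=0$, which depends neither on the cuts nor on the normalization of $\ell^a$.

For orientation, we recall their form in four-dimensional general relativity \cite{CP,GJ,BF}. Let the cuts be Lie dragged along $\ell^a$, with $\ell^b\nabla_b\ell^a=\kappa\ell^a$. Let $\Theta_{AB}=\nabla_A\ell_B$ have trace $\Theta$ and shear $\sigma_{AB}$. Let $\Theta_k$ be the expansion of $k^a$, and put $\Omega_A=-k_b\nabla_A\ell^b$. The laws read
\begin{align}
\tfrac12T(\ell,\ell)&=\kappa\Theta-\pounds_\ell\Theta-\Theta^2-\cD,\qquad \cD\equiv\Theta_{AB}\Theta^{AB}-\Theta^2,\\
\tfrac12T(\ell,e_A)&=\pounds_\ell\Omega_A+\Theta\,\Omega_A+D_B\sigma^B_A-D_A\left(\kappa+\tfrac12\Theta\right),\\
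\tfrac12T(\ell,k)&=\pounds_\ell\Theta_k+(\kappa+\Theta)\Theta_k+\tfrac12R^{(2)}-\Omega_A\Omega^A-D_A\Omega^A-\Lambda .
\end{align}
Here $\kappa/2\pi$ is the temperature and $\cD$ is the dissipation term of Ref.~\cite{CP}. None of these equations contains the derivative of $\sigma_{AB}$ along $k^a$, which is the leading term of the gravitational wave equation.

The heating law and the first law also have weaker, integrated forms:
\begin{equation}\label{integrated}
\mathcal{Q}\equiv-\int d\lambda\,d^{d-2}x\,\sqrt q\;\cS(\ell,\ell)=0,\qquad
\oint d^{d-2}x\,\sqrt q\;\cS(\ell,k)=0 .
\end{equation}
Here $\lambda$ is the parameter along $\ell^a$. The quantity $-\cS(\ell,\ell)$ is the total heat density of matter and gravity, which appears in the variational principle of Ref.~\cite{CP}. The second equation is the one which takes the form $T\delta S=\delta E+P\delta V$ on a cut \cite{CPP}. Unless we say ``integrated'', the laws are meant pointwise.

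\section{Null Foliations and the Associated Vector Fields}\label{sec:fol}

\subsection{Double null foliation}

Let $u$ and $v$ be functions whose gradients are null and linearly independent, and put
\begin{equation}
\ell_a=-\nabla_au,\qquad n_a=-\nabla_av,\qquad w=|\ell\cdot n|^{-1},
\end{equation}
with $\ell^a$ and $n^a$ future directed. Both fields are geodesic and affinely parametrized. The surfaces $\Sigma_{uv}$ of constant $u$ and $v$ are spacelike. We call them the \textit{leaves}, and use them as the cuts of both families, so that $k^a=wn^a$. Their null extrinsic curvatures are $\Theta^+_{AB}=\nabla_A\ell_B$ and $\Theta^-_{AB}=\nabla_An_B$.

Call a symmetric tensor $\tau^{ab}$ \textit{transverse} if $\tau^{ab}\ell_b=\tau^{ab}n_b=0$. Its divergence $F^b=\nabla_a\tau^{ab}$ has the components (see Appendix \ref{app:div})
\begin{equation}\label{membrane}
\tau^{AB}\Theta^+_{AB}=-\ell_bF^b,\qquad
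\tau^{AB}\Theta^-_{AB}=-n_bF^b,\qquad
D_A\left(w\,\tau^A_B\right)=w\,F_be^b_B .
\end{equation}
These are the equations of equilibrium of a membrane with stress $w\tau^{AB}$. They contain no derivative of $\tau^{AB}$ off the leaf.

We call a leaf \textit{convex} if, at each of its points, some linear combination of $\Theta^+_{AB}$ and $\Theta^-_{AB}$ is positive definite. In four dimensions there is a thermodynamic criterion for this. If $\theta_1,\theta_2$ are the eigenvalues of $\Theta^A_B$, then
\begin{equation}\label{diss}
\cD=\theta_1^2+\theta_2^2-(\theta_1+\theta_2)^2=-2\det\left(\Theta^A_B\right).
\end{equation}
Hence a leaf is convex if, at each point, the dissipation term of at least one of the two families is negative.

In a spherically symmetric metric with areal radius $r$, the symmetry spheres are convex wherever $\nabla_ar\neq0$. This includes trapped spheres and the Schwarzschild horizon away from its bifurcation surface. Convexity of a compact leaf survives small perturbations.

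\subsection{Light cones of an observer}\label{sec:radar}

Let $\gamma$ be a timelike curve parametrized by proper time. An event has the \textit{radar times} $u<v$ if it lies on the future light cone of $\gamma(u)$ and on the past light cone of $\gamma(v)$ \cite{Perlick}. By a \textit{radar region} we mean an open set
\begin{equation}
\cU=\bigcup_{u\in I}\ \bigcup_{u<v<v_{\max}(u)}\Sigma_{uv}
\end{equation}
on which the radar times define a double null foliation. We require that each $\Sigma_{uv}$ is a sphere which meets every generator of the future cone of $\gamma(u)$ once, and that it shrinks to $\gamma(u)$ as $v\to u$.

The region is called \textit{convex} if $\Theta^+_{AB}$ is positive definite throughout. In four dimensions this just says that $\cD<0$ on the future cones. Every compact segment of every timelike curve, in every spacetime, is surrounded by a convex radar region (see Appendix \ref{app:radar}). The region need not be small. For a comoving observer in an expanding, spatially flat Friedmann universe, it contains every event off the worldline which has radar times.

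We will need the following standard fact about the vertex.

\begin{lemma}\label{lem:vertex}
If $\cS^{ab}=\mu\,\ell^a\ell^b$ in a radar region, then $\mu=0$.
\end{lemma}

Indeed, Eq.~(\ref{bianchi}) gives $\nabla_a(\mu\ell^a)=0$. Label the generators by their direction at the vertex, and let $\lambda$ be the affine parameter measured from there. Since $\nabla_a\ell^a=d\ln\sqrt q/d\lambda$, the product $\mu\sqrt q$ is constant on each generator. As $\lambda\to0$, the vector $\ell^a$ has a nonzero limit and $\cS^{ab}$ is continuous, so $\mu$ stays bounded. But $\sqrt q=O(\lambda^{d-2})$, and the constant must be zero.

\section{Field Equations from the Three Projections}\label{sec:main}

In this section $d=4$. We first impose the laws on an arbitrary double null foliation, where they amount to seven equations, because the first law is common to the two families. We then remove one more equation for the light cones of an observer. Both steps rest on the following property of the sphere, which is proved in Appendix \ref{app:sphere}. All norms are $L^2$ norms on the leaf. For spacetime tensors they are defined with any fixed positive definite metric.

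\begin{lemma}\label{lem:sphere}
Let $\Sigma$ be a two-sphere with an arbitrary metric $q_{AB}$. Let $h_{AB}$ be a positive definite tensor and $w$ a positive function on $\Sigma$. There is a constant $C$ such that every symmetric tensor $\tau^{AB}$ on $\Sigma$ satisfies
\begin{equation}\label{sphereest}
\|\tau\|\leq C\left(\|D_A(w\tau^{AB})\|+\|h_{AB}\tau^{AB}\|\right).
\end{equation}
\end{lemma}

\subsection{Two families of null surfaces}

The failure of the three laws on the two families is measured by the vectors
\begin{equation}
\varepsilon_+^a=\cS^{ab}\ell_b,\qquad\varepsilon_-^a=\cS^{ab}n_b .
\end{equation}

\begin{result}\label{res:two}
Let $\Sigma$ be a convex leaf, with the topology of a sphere, of a double null foliation of a four-dimensional spacetime. Then
\begin{equation}\label{stability}
\|2E_{ab}-T_{ab}\|\leq C\sum_\pm\left(\|\varepsilon^a_\pm\|+\|\nabla_b\varepsilon^a_\pm\|\right),
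\end{equation}
where $C$ depends only on the metric and the foliation near $\Sigma$. In particular, in a region foliated by such leaves, the three laws hold on the surfaces $u=$ constant and $v=$ constant if and only if all ten field equations hold.
\end{result}

To prove this, introduce the projector on the normal space of the leaves and split off the transverse part of $\cS^{ab}$:
\begin{equation}
\pi^a_b=\frac{\ell^an_b+n^a\ell_b}{\ell\cdot n},\qquad
\tau^{ab}=(\delta^a_c-\pi^a_c)(\delta^b_d-\pi^b_d)\cS^{cd},\qquad
\rho^{ab}=\cS^{ab}-\tau^{ab}.
\end{equation}
The remainder is
\begin{equation}
\rho^{ab}=\pi^a_c\cS^{cb}+\pi^b_c\cS^{ca}-\pi^a_c\pi^b_d\cS^{cd},\qquad
\pi^a_c\cS^{cb}=\frac{\ell^a\varepsilon_-^b+n^a\varepsilon_+^b}{\ell\cdot n}.
\end{equation}
It is therefore a linear combination of $\varepsilon_\pm$ with smooth coefficients. By Eq.~(\ref{bianchi}), the divergence of $\tau^{ab}$ is $F^b=-\nabla_a\rho^{ab}$. Since $\Sigma$ is compact, we obtain
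\begin{equation}\label{load}
\|\rho\|+\|F\|\leq C_1\sum_\pm\left(\|\varepsilon_\pm\|+\|\nabla\varepsilon_\pm\|\right).
\end{equation}

We next use convexity. Each point of $\Sigma$ has a neighbourhood on which a constant combination of $\Theta^\pm_{AB}$ is positive definite. A convex combination of positive definite tensors is positive definite. A partition of unity therefore gives smooth functions $c_\pm$ such that
\begin{equation}
h_{AB}=c_+\Theta^+_{AB}+c_-\Theta^-_{AB}
\end{equation}
is positive definite on all of $\Sigma$. From Eq.~(\ref{membrane}),
\begin{equation}
h_{AB}\tau^{AB}=-(c_+\ell_b+c_-n_b)F^b,\qquad D_A(w\tau^A_B)=wF_be^b_B .
\end{equation}
Lemma \ref{lem:sphere} now gives $\|\tau\|\leq C_2\|F\|$. Combining this with Eq.~(\ref{load}) and $\cS=\tau+\rho$ proves Eq.~(\ref{stability}). If the laws hold in an open region, then $\varepsilon_\pm$ and their derivatives vanish there, and so $\cS_{ab}=0$ on each leaf. The converse is immediate.

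The estimate matters in the emergent picture, where the thermodynamic laws are expected to hold only approximately. It shows that an error in the laws which is small, together with its first derivatives, cannot hide a large error in the wave equations.

\subsection{A single observer}

\begin{result}\label{res:one}
Let $\cU$ be a convex radar region of an observer in a four-dimensional spacetime. The field equations hold in $\cU$ if and only if the following six equations hold there:
\begin{itemize}
\item the heating law, the Navier-Stokes equation and the first law on the future light cones (four equations);
\item the Navier-Stokes equation on the past light cones (two equations).
\end{itemize}
\end{result}

Expand $\cS^{ab}$ in the basis $(\ell^a,n^a,e^a_A)$. The laws on the future cones say $\cS^{ab}\ell_b=0$, which removes every term containing $n^a$. Thus
\begin{equation}\label{expansion}
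\cS^{ab}=\mu\,\ell^a\ell^b+\ell^aV^b+V^a\ell^b+\tau^{ab},
\end{equation}
with $V^a$ tangent to the leaves and $\tau^{ab}$ transverse. The Navier-Stokes equation on the past cones reads $0=\cS(n,e_A)=(\ell\cdot n)V_A$, so $V^a=0$. Since $\ell^a$ is affinely geodesic, Eq.~(\ref{bianchi}) becomes
\begin{equation}
F^b=\nabla_a\tau^{ab}=-\nabla_a(\mu\ell^a)\,\ell^b .
\end{equation}
This vector is orthogonal to $\ell^b$ and to $e^b_B$. The first and third relations in Eq.~(\ref{membrane}) therefore do not involve $\mu$:
\begin{equation}
\tau^{AB}\Theta^+_{AB}=0,\qquad D_A(w\tau^{AB})=0 .
\end{equation}
Lemma \ref{lem:sphere}, with $h_{AB}=\Theta^+_{AB}$, gives $\tau^{AB}=0$ on every leaf. We are left with $\cS^{ab}=\mu\ell^a\ell^b$, and Lemma \ref{lem:vertex} gives $\mu=0$. This proves the result.

Near the worldline the geometric hypothesis is automatic. So, for any observer in any spacetime, the thermodynamics of that observer's own light cones is equivalent to the field equations in a tube around the worldline.

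\section{The Least Number of Thermodynamic Laws}\label{sec:sharp}

We now show that the numbers in Section \ref{sec:main} cannot be lowered, and that the geometric hypotheses cannot simply be dropped. For a given metric, we say that a set of laws \textit{suffices} in a region if every conserved $T_{ab}$ which obeys them equals $2E_{ab}$ there. To show that the laws do not suffice, it is enough to find a nonzero conserved $\cS_{ab}$ which obeys them, and to take $T_{ab}=2E_{ab}-\cS_{ab}$.

\subsection{Counting laws and foliations}

\begin{result}\label{res:sharp}
The following hold in every spacetime of dimension $d\geq4$.
\begin{enumerate}
\item[(i)] Fewer than $d(d-1)/2$ equations of the form $c^{ab}\cS_{ab}=0$, with smooth coefficients $c^{ab}$, do not suffice in any open region.
\item[(ii)] Impose the three laws on $m\leq d$ null foliations, and put $s=d-m$. If $s(s+1)/2>d$, they do not suffice in any open region. If $s(s+3)/2\leq d$, the foliations can be chosen so that they suffice near any given event.
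\end{enumerate}
\end{result}

The negative statements follow from a general fact, proved in Appendix \ref{app:under}.

\begin{lemma}\label{lem:under}
Suppose that a set of linear algebraic conditions on $\cS_{ab}$, with smooth coefficients, leaves more than $d$ components free at each point of an open set. Then the conditions have a nonzero conserved solution with compact support in that set.
\end{lemma}

In case (i), more than $d(d+1)/2-d(d-1)/2=d$ components are free. In case (ii), the laws say that $\cS^{ab}$ annihilates $m$ covectors, which leaves at least $s(s+1)/2$ components free. Lemma \ref{lem:under} thus proves both negative statements.

For the positive statement we use leaves which are free in the sense of Nash \cite{Gromov}. The hypothesis says $m\geq s(s+1)/2$, and it implies $m\geq2$. At the given event choose a spacelike $s$-plane $W$, a basis $\ell^1,\ldots,\ell^m$ of $W^\perp$ made of null vectors, and a spacelike hypersurface whose tangent space contains $W$. Solve the eikonal equation for functions $u^i$ with initial values on this hypersurface, such that $\nabla u^i=-\ell^i$ at the event. The second derivatives of the initial values are at our disposal. We can therefore arrange that the $m$ tensors $\nabla_A\nabla_Bu^i$ span all symmetric tensors on $W$. The same then holds on the tangent spaces of the leaves at nearby points. If the laws hold, $\cS^{ab}$ is tangent to the leaves, and
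\begin{equation}
0=\nabla_a\left(\cS^{ab}\nabla_bu^i\right)=\cS^{AB}\nabla_A\nabla_Bu^i,\qquad i=1,\ldots,m .
\end{equation}
Hence $\cS^{ab}=0$, which completes the proof.

In four dimensions, therefore, five laws never suffice and neither does one foliation. The six laws of Result \ref{res:one} and the two foliations of Result \ref{res:two} are both optimal.

In general, let $s_*$ be the largest integer with $s_*(s_*+1)/2\leq d$. Since $s=s_*-1$ satisfies $s(s+3)/2\leq d$, the least number of null foliations is either $d-s_*$ or $d-s_*+1$. It is two for $d=4$ and three for $d=5$. For all $d\geq5$ we have $(d-2)(d-1)/2>d$, so two foliations are never enough. Among the dimensions $d\geq4$, four is thus the only one in which the three laws on the light cones of one observer determine the field equations.

\subsection{The role of the hypotheses}\label{sec:examples}

The following examples are all four-dimensional.

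\begin{itemize}
\item \textit{The first law is needed pointwise.} Take flat spacetime with $u=t-r$ and $v=t+r$. Let $\mathring q_{AB}$ be the unit round metric, $\nab_A$ its derivative, $Y$ a real $l=2$ spherical harmonic, and $\phi(r)$ a nonzero bump function supported away from $r=0$. The tensor $Z_{AB}=\nab_A\nab_BY+5Y\mathring q_{AB}$ has trace $4Y$. It has zero divergence, because $\nab^A\nab_A\nab_BY=-5\nab_BY$. Put
\begin{equation}\label{example}
\cS_{ab}=\phi Yg_{ab}+\tau_{ab},\qquad
\tau_{AB}=r^2\left[\frac{2\phi+r\phi'}{4}\,Z_{AB}-\phi Y\mathring q_{AB}\right].
\end{equation}
Then $q^{AB}\tau_{AB}=r\phi'Y$ and $D_A\tau^A_B=-\partial_B(\phi Y)$. Since $\Theta^\pm_{AB}=\pm q_{AB}/r$ and $w$ is constant, Eq.~(\ref{membrane}) gives $\nabla_a\tau^{ab}=-\nabla^b(\phi Y)$. So $\cS_{ab}$ is conserved. Both heating laws and both Navier-Stokes equations hold. The integrated first law also holds on every leaf, because $Y$ has zero average. Yet $\cS_{ab}\neq0$.

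\item \textit{The condition $\cD<0$ cannot be relaxed to $\cD\leq0$.} Take general relativity with $T_{ab}=0$ and $\Lambda>0$. Consider the product of a round sphere of radius $\Lambda^{-1/2}$ with any two-dimensional Lorentzian metric, of scalar curvature $2K$. Then $\cS_{ab}=2(\Lambda-K)q_{ab}$. All the laws hold on both families and $\cD=0$, but the field equations fail unless $K=\Lambda$.

\item \textit{The leaves must be spheres.} Take a warped product whose leaves have the metric $r(u,v)^2\hat q_{AB}$, with $\nabla_ar\neq0$. They are convex. If they are tori, surfaces of higher genus, or spheres with a point removed, they carry a nonzero traceless tensor $Z^{AB}$ with zero divergence. By Eq.~(\ref{membrane}), the transverse tensor $\cS^{AB}=\phi(u,v)Z^{AB}$ is conserved for every function $\phi$, and it obeys all the laws.
\end{itemize}

\section{A Single Observer in Lanczos-Lovelock Gravity}\label{sec:LL}

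Lanczos-Lovelock models differ from general relativity only for $d\geq5$, where Result \ref{res:sharp} shows that one observer needs some further input. An inequality of the Clausius type is enough. It concerns all null directions, so the next result complements Result \ref{res:one} and does not contain it. In return, the only equations required are the two integrated laws, on the future cones alone.

\begin{result}\label{res:sign}
Let $\cU$ be a convex radar region in any dimension $d\geq4$. Suppose that the total heat density $-\cS(N,N)$ is nonpositive for all null vectors $N^a$ in $\cU$, or nonnegative for all of them. Suppose that $\mathcal{Q}=0$ for each future cone in $\cU$, and that the integrated first law holds on each leaf. Then the field equations hold in $\cU$.
\end{result}

Replacing $\cS_{ab}$ by $-\cS_{ab}$ if necessary, we may assume $\cS(N,N)\geq0$. Then $\mathcal{Q}=0$ gives $\cS(\ell,\ell)=0$ at every point. For any $X^a$ tangent to a leaf, the vector $N=\ell+X+\frac12|X|^2k$ is null. With $f\equiv-\cS(\ell,k)$ and $B_{AB}\equiv\cS(e_A,e_B)-fq_{AB}$, we find
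\begin{equation}\label{poly}
0\leq\cS(N,N)=2\cS(\ell,X)+B(X,X)+|X|^2\cS(X,k)+\tfrac14|X|^4\cS(k,k).
\end{equation}
Taking $X$ small shows that $\cS(\ell,X)=0$ and that $B_{AB}$ is positive semidefinite. (The first conclusion is a familiar step in rigidity arguments on light cones; see Ref.~\cite{CCM}.) Thus $\cS^{ab}\ell_b=f\ell^a$. The tensor $\cS^{ab}-fg^{ab}$ therefore has the form of Eq.~(\ref{expansion}), with transverse part $B^{ab}$.

Now take the divergence of $(\cS^{ab}-fg^{ab})\ell_b=0$. The tensor $\nabla_a\ell_b$ is annihilated by $\ell$ on either index, so Eq.~(\ref{bianchi}) gives
\begin{equation}\label{monotone}
\frac{df}{d\lambda}=B^{AB}\Theta^+_{AB}\geq0 .
\end{equation}

Every future null direction at the vertex $\gamma(u)$ is tangent to a generator. By continuity $\cS(N,N)=0$ there for all null $N^a$, and hence $\cS_{ab}=f_0g_{ab}$ at the vertex for some number $f_0$. Let $t^a$ be a smooth timelike field near the vertex. We have
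\begin{equation}
f-f_0=\frac{(\cS_{ab}-f_0g_{ab})\ell^at^b}{\ell\cdot t},
\end{equation}
and $\ell^a/(\ell\cdot t)$ is bounded. So $f\to f_0$ uniformly as the leaves shrink to the vertex.

The integrated first law says that $f$ has zero average on each leaf. Letting the leaves shrink gives $f_0=0$. Then Eq.~(\ref{monotone}) gives $f\geq0$, and the vanishing of the averages forces $f=0$. Since $\Theta^+_{AB}$ is positive definite, Eq.~(\ref{monotone}) now yields $B_{AB}=0$. The leading term in Eq.~(\ref{poly}) is then the cubic one, which is odd in $X$ and must vanish. Hence $\cS(X,k)=0$, that is, $V^a=0$. We are left with $\cS^{ab}=\mu\ell^a\ell^b$, and Lemma \ref{lem:vertex} completes the proof.

The sign condition cannot be omitted, since the tensor in Eq.~(\ref{example}) obeys both integrated laws.

\section{Conclusions}\label{sec:concl}

The three projections of the gravitational momentum were obtained in Ref.~\cite{CP} as consequences of the field equations. We have shown how few null surfaces are needed for the converse.
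\begin{itemize}
\item In four dimensions, the three laws on one double null foliation by convex spheres are equivalent to the field equations. The equivalence is stable under errors, and convexity follows from the negativity of the dissipation term.

\item For the light cones of one observer, six thermodynamic equations are enough, in place of the nine or ten used by earlier thermodynamic derivations. Unlike the six equations of Bondi and Sachs, they include no wave equation.

\item No five pointwise linear laws, and no single null foliation, can do the same. For $d\geq5$ the three laws on the cones of one observer are insufficient.

\item If the total heat density has a fixed sign, two integrated laws on the future cones of one observer give the field equations of every Lanczos-Lovelock model.
\end{itemize}
These statements relate the macroscopic laws to each other and do not derive them from a microscopic theory. They apply up to the point where the cones lose convexity or form caustics. In general dimension we have fixed the least number of foliations only to within one.

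\appendix
\section*{Appendices}

\section{Stresses on a Convex Sphere}\label{app:sphere}

We prove Lemma \ref{lem:sphere}. The method is the similarity principle of Carleman, Bers and Vekua \cite{Vekua}. We give the details because $h_{AB}$ here need not satisfy any Gauss or Codazzi equation. Since $w$ is bounded above and below, we can work with $t^{AB}=w\tau^{AB}$.

\subsection{The homogeneous equations}

Suppose that $h_{AB}t^{AB}=0$ and $D_At^{AB}=0$. By the uniformization theorem, $h_{AB}$ is conformal to a unit round metric $\mathring q_{AB}$. Then $t^{AB}$ is traceless with respect to $\mathring q_{AB}$. The difference of the connections $D_A$ and $\nab_A$ is a smooth tensor, so
\begin{equation}\label{ineq}
|\nab_At^{AB}|\leq C\,|t|
\end{equation}
at every point. Lower the indices with $\mathring q_{AB}$, and use a stereographic coordinate $z$ in which the round metric is $e^{2\omega}|dz|^2$. Tracelessness gives
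\begin{equation}
t_{AB}dx^Adx^B=\psi\,dz^2+\bar\psi\,d\bar z^2,\qquad
\nab^At_{Az}=2e^{-2\omega}\partial_{\bar z}\psi .
\end{equation}
The quadratic differential $\Psi=\psi\,dz^2$ is smooth on the whole sphere, and Eq.~(\ref{ineq}) says $|\bar\partial\Psi|\leq C'|\Psi|$. Define a $(0,1)$-form $\alpha$ to be $\bar\partial\Psi/\Psi$ where $\Psi\neq0$, and zero elsewhere. It is bounded and measurable, and $\bar\partial\Psi=\alpha\Psi$ everywhere.

We next solve $\bar\partial\varphi=\alpha$ on the sphere. On the disc $|z|\leq1$ write $\alpha=a\,d\bar z$, and put
\begin{equation}
\varphi_1(z)=\frac1\pi\int_{|\zeta|\leq1}\frac{a(\zeta)}{z-\zeta}\,d^2\zeta .
\end{equation}
The Cauchy transform of a bounded function of compact support is continuous, has first derivatives locally in $L^p$ for all finite $p$, and inverts $\partial_{\bar z}$ \cite{Vekua}. Outside the disc $\varphi_1$ is holomorphic and tends to zero, so it is regular at $z=\infty$. Construct $\varphi_2$ in the same way for the other hemisphere, with the coordinate $1/z$. Then $\varphi=\varphi_1+\varphi_2$ is the required solution.

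It follows that $\bar\partial(e^{-\varphi}\Psi)=0$ in the sense of distributions. By Weyl's lemma, $e^{-\varphi}\Psi$ is a holomorphic quadratic differential on the sphere. Its coefficient is an entire function of $z$, and regularity at infinity makes it $O(|z|^{-4})$. By Liouville's theorem it vanishes. Hence $t^{AB}=0$.

\subsection{The estimate}

Let $\mathsf L$ be the operator $\hat t^{AB}\mapsto D_A\hat t^{AB}$, acting on symmetric tensors with $h_{AB}\hat t^{AB}=0$. It maps one bundle of rank two to another. If $\hat t^{AB}p_A=0$ for a nonzero covector $p_A$, then $\hat t^{AB}=c\,X^AX^B$ with $X^A\neq0$ and $X^Ap_A=0$. The trace condition gives $c\,h(X,X)=0$, so $c=0$. Thus $\mathsf L$ is elliptic.

A first order elliptic operator on a closed manifold is Fredholm from $L^2$ to $H^{-1}$, and its kernel consists of smooth sections. We have just shown that this kernel is trivial. An injective operator with closed range is bounded below, so $\|\hat t\|\leq C\|\mathsf L\hat t\|_{H^{-1}}$.

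For a general $t^{AB}$, put $\chi=h_{AB}t^{AB}$ and $\hat t^{AB}=t^{AB}-\frac12\chi\,(h^{-1})^{AB}$. Since differentiation is bounded from $L^2$ to $H^{-1}$,
\begin{equation}
\|\mathsf L\hat t\|_{H^{-1}}\leq C\left(\|D_At^{AB}\|+\|\chi\|\right).
\end{equation}
Together with $\|t\|\leq\|\hat t\|+C\|\chi\|$, this proves Eq.~(\ref{sphereest}).

\section{Derivation of Other Results Used in the Text}

\subsection{Divergence of a transverse tensor}\label{app:div}

The first two relations in Eq.~(\ref{membrane}) follow by taking the divergence of $\tau^{ab}\ell_b=0$ and $\tau^{ab}n_b=0$. For the third, use coordinates $(u,v,x^A)$, with $e_A=\partial_A$. Then $g_{AB}=q_{AB}$, and the only nonzero components of $\tau^{ab}$ are $\tau^{AB}$. The $(u,v)$ block of the inverse metric has determinant $-(\ell\cdot n)^2$, so $\sqrt{-g}=w\sqrt q$. The usual formula for the divergence of a symmetric tensor gives
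\begin{align}
\nabla_a\tau^a_B&=\frac1{\sqrt{-g}}\partial_a\left(\sqrt{-g}\,\tau^a_B\right)-\frac12\tau^{cd}\partial_Bg_{cd}\nonumber\\
&=\frac1{w\sqrt q}\partial_A\left(w\sqrt q\,\tau^A_B\right)-\frac12\tau^{CD}\partial_Bq_{CD}
=\frac1wD_A\left(w\tau^A_B\right).
\end{align}

\subsection{Existence of convex radar regions}\label{app:radar}

Radar times exist and are unique in a sufficiently small neighbourhood of a point of $\gamma$ \cite{Perlick}. Use Fermi coordinates $(t,\mathbf x)$ along $\gamma$. For $t_0$ in a compact interval and small $\delta>0$, set $t=t_0+\delta\,t'$ and $\mathbf x=\delta\,\mathbf x'$, and rescale the radar times in the same way. As $\delta\to0$, the metric $\delta^{-2}g$ tends to the flat metric with all derivatives, uniformly on bounded sets and in $t_0$. The same is then true of its geodesics and its world function.

The radar times $u',v'$ of an event are the two parameter values at which the world function between the event and $\gamma$ vanishes. In flat spacetime these zeros are $t'\mp|\mathbf x'|$, and they are simple for $\mathbf x'\neq0$. By the implicit function theorem, $u'$ and $v'$ converge to these functions with all derivatives on compact sets away from $\gamma$.

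So the leaf $u'=-1$, $v'=1$ converges smoothly to the unit sphere at $t'=0$. On that sphere the two gradients are independent, each generator is met once and transversally, and $\Theta^+_{AB}=q_{AB}$ is positive definite. These properties persist for all $\delta$ below some $\delta_0$ which is independent of $t_0$. The leaves with $0<v-u<2\delta_0$ therefore form a convex radar region.

\subsection{Conserved tensors with compact support}\label{app:under}

We prove Lemma \ref{lem:under} by passing to the adjoint equation, a device which we take from Gromov \cite[Section 2.3.8]{Gromov}. Restrict to a coordinate patch on which the algebraic conditions have their maximal rank. Their solutions there form a smooth bundle of some rank $M\geq d+1$. In a local frame of this bundle, the divergence is a $d\times M$ matrix $\mathsf P$ of first order operators. Let $\mathsf P^*$ be its formal adjoint.

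We look for a row $\mathsf C=\sum_{|\beta|\leq j}c_\beta(x)\partial^\beta$ of length $M$ such that $\mathsf C\mathsf P^*=0$. No derivative acts on the $c_\beta$ in this product. So this is a homogeneous linear algebraic system, with smooth coefficients, of $d\binom{j+1+d}{d}$ equations in $M\binom{j+d}{d}$ unknowns. There are more unknowns than equations when
\begin{equation}
M(j+1)>d\,(j+1+d),
\end{equation}
which holds for $j=d^2$. On a smaller open set where this system has constant rank, it has a smooth solution $\mathsf C$ which vanishes nowhere. Taking adjoints gives $\mathsf P\mathsf C^*=0$. Since $\mathsf C^*$ is not the zero operator, there is a function $\phi$ of compact support with $\mathsf C^*\phi\neq0$. The tensor with components $\mathsf C^*\phi$, extended by zero, is the required solution.

\end{document}
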